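\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{mdframed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ewm}{\textsf{EWM}\xspace}
\newcommand{\dsn}{\textsf{DSN}\xspace}
\newcommand{\NP}{\textsf{NP}\xspace}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Pool}{\mathcal{P}}

\title{Edge-Minimum Walk of Modular Length via Depth-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Amarilli, Groz, and Wein showed that an $st$-walk of length $r \bmod q$ with the
fewest distinct edges in an $n$-vertex directed graph can be found in time
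$n^{O(\log q)} \cdot 2^{O(q \log^2 q)}$. We give a short, self-contained proof
of this theorem. It rests on one observation about depth-first search: a path
with the fewest non-tree edges passes through each subtree at most twice.

The proof also improves the running time to $q \cdot n^{O(\omega(q))}$, where
$\omega(q)$ is the number of distinct prime factors of~$q$. This is
$n^{O(\log q)}$, which answers a question of the same authors.
\end{abstract}

\section{Introduction}
\label{sec:intro}

How many edges of a directed graph must we keep if we want to walk from $s$
to~$t$ in an odd number of steps? A shortest odd walk need not give the answer,
because a longer walk may reuse its edges more often. Amarilli, Groz, and
Wein~\cite{AGW25} introduced this problem, for an arbitrary modulus:

\begin{mdframed}
\textbf{Edge-Minimum Walk of Modular Length (\ewm):}\\
\textbf{Input:} A directed graph $G$ on $n$ vertices, two vertices $s$ and $t$,
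and integers $0 \leq r < q$.\\
\textbf{Output:} Among the $st$-walks of length $r \bmod q$, one with the fewest
distinct edges, or a report that there are none.
\end{mdframed}

Modular constraints on paths and cycles have been studied extensively
(see the survey~\cite{Ama24}), but the closest relative of \ewm comes from
network design. The Directed Steiner Network problem (\dsn) asks for a smallest
subgraph that connects given pairs of terminals. For a constant number of pairs,
Feldman and Ruhl~\cite{FR06} solved it in polynomial time with a token game, and
Feldmann and Marx~\cite{FM23} did so again by bounding the cutwidth of minimal
solutions.

The main theorem of~\cite{AGW25} (Theorem~1.1 there) is that \ewm can be solved
in time $n^{O(\log q)} \cdot 2^{O(q \log^2 q)}$. Its proof, the only one we know
of, also goes through cutwidth. It chooses a walk that is minimal for a
lexicographic preorder, cuts it into segments and then into three kinds of
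chunks, and builds a vertex ordering from the chunks. A case analysis on the
evolving strongly connected components then bounds the number of edges across
each cut.

\paragraph{Our results.}
We give a simpler proof, which needs none of these constructions, and obtain a
stronger bound. We assume throughout that $n \geq 2$ and $q \geq 2$ (for $q=1$,
a shortest path solves the problem). Let $\omega(q)$ be the number of distinct
primes dividing~$q$.

\begin{theorem}
\label{th:main}
\ewm can be solved in time $q \cdot n^{O(\omega(q))}$.
\end{theorem}

Since $\omega(q) \leq \log_2 q$ and $q \leq n^{\log_2 q}$, this time is
$n^{O(\log q)}$. Hence Theorem~\ref{th:main} implies the main theorem
of~\cite{AGW25} and removes its second factor, as asked in
\cite[Section~9]{AGW25}. When $q$ is a prime power, the time is polynomial in
both $n$ and~$q$. We have favored simplicity over constants: our exponent is
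$72\,\omega(q) + O(1)$, which for small~$q$ is larger than the exponent
$7 + 3\log_2 q$ reported in~\cite{AGW25}.

\paragraph{Generalizations.}
In Section~\ref{sec:ext}, we observe that the proof accommodates edge costs and
also applies to \dsn. We further show that an optimal set of edges can be found
in quasi-polynomial time, even when $q$ is written in binary.

\section{Technical Overview}
\label{sec:overview}

Like~\cite{FM23,AGW25}, we prove that an optimal solution has a simple structure
and then find it by dynamic programming. The difference is that we do not have
to construct a decomposition of the solution: \emph{any} depth-first search tree
of it will do.

\paragraph{Odd walks.}
Let $H$ be the graph formed by an edge-minimum odd $st$-walk, and let $T$ be a
depth-first search tree of~$H$ rooted at~$s$. If the tree path to~$t$ is even,
then some edge $(u,v)$ of~$H$ joins two depths of the same parity. To exploit
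this edge, it is enough to have tree paths to $u$ and~$v$, and a way back
from~$v$ to the tree path to~$t$.

Tree paths never leave a subtree once they are in it, so only the way back could
be complicated. We choose it with as few non-tree edges as possible. A path that
leaves a subtree can only return through an ancestor of that subtree, and from
there it could reach any vertex of the subtree by tree edges. So our path has no
reason to return twice. The part of the solution inside a subtree is thus
summarized by the endpoints and lengths of a constant number of subwalks. There
are polynomially many such summaries, and the algorithm keeps one small edge set
for each.

\paragraph{Extending to arbitrary $q$.}
The only change is that we need one edge $(u,v)$ for each prime factor of~$q$.
The summaries then have size $O(\omega(q))$.

\paragraph{Relation to earlier work.}
Several ideas come from elsewhere, although we prove everything that we use.
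From~\cite{AGW25} we take the idea that a few length differences generate all
the achievable remainders, and the trick of realizing them by inserting $q$
closed walks. Shortcutting along edges that are already present also appears in
their discussion of odd walks. Reading such differences off a spanning tree is
the classical way to compute the period of a graph~\cite{Den77}. That a path can
only return to a subtree through an ancestor is a form of the path lemma for
depth-first search~\cite{Tar72,LT79}, and was used by Kintali~\cite{Kin14} to
bound directed treewidth. Merging partial solutions in pairs goes back to
Dreyfus and Wagner~\cite{DW71}. The ingredient that we have not found in the
literature is Lemma~\ref{lem:thin}(b).

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Basic definitions.}
Graphs are directed, with self-loops allowed and no parallel edges. An edge
$(u,v)$ has \emph{tail}~$u$ and \emph{head}~$v$. The length $|\pi|$ of a walk
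$\pi$ counts edges with multiplicity, and may be zero. A \emph{subwalk} consists
of consecutive edges of a walk.

\paragraph{\ewm and solutions.}
Let $G=(V,E)$ be the input graph. As in~\cite{AGW25}, a \emph{candidate
solution} is a set $A \subseteq E$ that contains an $st$-walk of length
$r \bmod q$, and an \emph{optimal solution} is a candidate solution of minimum
size. A graph search on $V \times \mathbb{Z}/q\mathbb{Z}$ tests in time
$O(qn^2)$ whether $A$ is a candidate solution, and if so finds the walk. It
therefore suffices to compute an optimal solution.

\paragraph{Depth-first search.}
Let $H$ be a graph whose vertices are all reachable from~$s$, and let $T$ be a
depth-first search tree of~$H$ rooted at~$s$. Every vertex counts as its own
ancestor and descendant. We write $d(v)$ for the depth of~$v$, and $T[u,v]$ for
the \emph{tree path} from $u$ to a descendant~$v$. We order the vertices by
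discovery time and use two standard facts:
\begin{enumerate}
\item[(D1)] The descendants of a vertex $u$ form an interval that begins at~$u$.
\item[(D2)] If $(u,v)$ is an edge of~$H$ and $u<v$, then $v$ is a descendant
  of~$u$.
\end{enumerate}
Indeed, the descendants of $u$ are the vertices discovered during the recursive
call on~$u$, and this call does not end while $u$ has an undiscovered
out-neighbor.

\section{Blocks and Thin Walks}
\label{sec:thin}

The proof of Theorem~\ref{th:main} occupies this section and the next two. Here
we show that reachability is always witnessed by a \emph{thin} walk.
Section~\ref{sec:decomp} builds an optimal walk from a few thin walks, and
Section~\ref{sec:algo} gives the algorithm. Fix $H$ and $T$ as above.

\begin{definition}[Block]
A \emph{block} is the set of all descendants of vertices $x_1 < \dots < x_j$,
where $j \geq 1$ and the $x_i$ are consecutive children of the same vertex. The
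set $V(H)$ is also a block, with $j=1$ and $x_1=s$.
\end{definition}

A block is an interval that begins at~$x_1$, and it is closed under taking
descendants. Moreover:
\begin{enumerate}
\item[$(*)$] Every block with at least two vertices is the disjoint union of two
  sets, each of which is a block or a single vertex.
\end{enumerate}
To see this, split off the descendants of~$x_1$ if $j \geq 2$, and split off
$x_1$ alone if $j=1$.

\begin{definition}[Piece, Thin walk]
A \emph{piece} of a walk in a vertex set $X$ is a maximal nonempty subwalk whose
edges all have their tail in~$X$. A walk of~$H$ is \emph{thin} if its edges have
pairwise distinct tails and it has at most two pieces in every block.
\end{definition}

\begin{lemma}[Thin Walk Lemma]
\label{lem:thin}
\leavevmode
\begin{enumerate}
\item[(a)] A tree path, possibly followed by one more edge of~$H$, is thin.
\item[(b)] If $v$ is reachable from $u$ in~$H$, then there is a thin $uv$-walk.
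\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each tail after the first is a child of the previous one. So the tails are
distinct, and once one of them is in a block, so are all later ones.

(b) Take a $uv$-walk $\pi$ with the fewest occurrences of non-tree edges. After
deleting cycles, we may assume that $\pi$ is a simple path, so its tails are
distinct. Suppose that $\pi$ has three successive pieces $\pi_1,\pi_2,\pi_3$ in
a block~$X$, and let $x_1$ be the first vertex of~$X$. The last edges of $\pi_1$
and $\pi_2$ leave~$X$. As $X$ is closed under descendants, they are non-tree
edges, and by~(D2) their heads precede their tails. As $X$ is an interval, these
heads precede~$x_1$.

Thus, between $\pi_1$ and $\pi_2$, the path goes from a vertex before~$x_1$ to a
vertex of~$X$. On the way it takes an edge $(a,b)$ with $a < x_1 \leq b$.
By~(D2), $b$ is a descendant of~$a$, and then by~(D1) so is~$x_1$. Being a
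proper ancestor of~$x_1$, the vertex $a$ is an ancestor of the siblings
of~$x_1$, and hence of every vertex of~$X$.

We can therefore replace the part of~$\pi$ from $a$ to the start of~$\pi_3$ by a
tree path. This removes the last edge of~$\pi_2$ and adds only tree edges,
contradicting the choice of~$\pi$.
\end{proof}

\section{Thin Decomposition of a Walk}
\label{sec:decomp}

Let $w$ be an $st$-walk of length $r \bmod q$. Let $H$ consist of the vertices
and edges of~$w$, and let $T$ be any depth-first search tree of~$H$ rooted
at~$s$. Write $k := \omega(q)$. In this section we prove:

\begin{proposition}[Thin Decomposition]
\label{prp:decomp}
There is a family $\W$ of at most $4k+1$ thin walks of~$H$ such that some
$st$-walk of length $r \bmod q$ is a concatenation of members of~$\W$, with
repetitions allowed.
\end{proposition}

We will attach closed walks to the tree path $T[s,t]$. The following lemma tells
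us where.

\begin{lemma}
\label{lem:anchor}
For every non-tree edge $(u,v)$ of~$H$, there is a common ancestor $z$ of $u$,
$v$, and $t$ that is reachable from~$v$ in~$H$.
\end{lemma}

\begin{proof}
Let $S$ be the set of vertices reachable from~$v$ in~$H$. If $s \in S$, take
$z := s$. Otherwise, since no edge of~$H$ leaves~$S$, the walk $w$ enters $S$
exactly once and ends there, so $t \in S$. As $w$ uses all edges of~$H$, only
one edge of~$H$ enters~$S$; let $z \in S$ be its head. The tree path from $s$ to
any vertex of~$S$ must use this edge. So it is a tree edge, and $z$ is an
ancestor of all of~$S$. Finally, the non-tree edge $(u,v)$ cannot enter~$S$, so
$u$ is in~$S$ as well as~$v$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:decomp}]
For each edge $e=(u,v)$ of~$H$, let $\delta(e) := d(u)+1-d(v)$. This is zero on
tree edges, and its sum along $w$ telescopes to $|w|-d(t)$.

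\medskip
\textbf{Step 1: Choosing at most $k$ edges.}
For each prime $p$ dividing~$q$, choose among the edges with $\delta(e) \neq 0$
one that minimizes the exponent of~$p$ in~$\delta(e)$. Let $F$ be the set of
chosen edges, with $F = \emptyset$ if $\delta$ is zero everywhere. Then
$|F| \leq k$, and
\[
  g := \gcd\bigl(\{q\} \cup \{\delta(e) \mid e \in F\}\bigr)
\]
divides $\delta(e)$ for every edge $e$ of~$H$, as we see one prime at a time.
Hence $g$ divides $|w|-d(t)$. By B\'ezout's identity, there are integers
$0 \leq c_e < q$ such that
\begin{equation}
\label{eq:bezout}
  d(t) + \sum_{e \in F} c_e\,\delta(e) \;\equiv\; |w| \;\equiv\; r \pmod q.
\end{equation}

\textbf{Step 2: Building the walk.}
Each $e=(u,v)$ in~$F$ is a non-tree edge. Let $z_e$ be the vertex given by
Lemma~\ref{lem:anchor}, and let $R_e$ be a thin walk from $v$ to~$z_e$, given by
Lemma~\ref{lem:thin}(b). The two closed walks
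\[
  C_e := T[z_e,u]\;e\;R_e
  \qquad\text{and}\qquad
  C'_e := T[z_e,v]\;R_e
\]
start at~$z_e$ and satisfy $|C_e|-|C'_e| = \delta(e)$. Now follow $T[s,t]$,
which visits every~$z_e$. For each $e \in F$, on reaching~$z_e$, insert $c_e$
copies of~$C_e$ and $q-c_e$ copies of~$C'_e$. This adds
$c_e\,\delta(e) + q\,|C'_e|$ to the length, so by~\eqref{eq:bezout} we obtain an
$st$-walk of length $r \bmod q$.

Let $\W$ consist of the at most $|F|+1$ paths into which the vertices $z_e$ cut
$T[s,t]$, together with the three walks $T[z_e,u]\,e$ and $T[z_e,v]$ and $R_e$
for each $e=(u,v)$ in~$F$. All of them are thin by Lemma~\ref{lem:thin}, and our
walk is a concatenation of them.
\end{proof}

\section{Computing an Edge-Minimum Walk}
\label{sec:algo}

We now describe the algorithm. It does not know $H$ or~$T$, which appear only in
the analysis. Set $K := 2(4k+1)$.

\begin{definition}[Profile]
A \emph{profile} is a set of at most $K$ triples $(u,v,\ell)$ with $u,v \in V$
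and $1 \leq \ell \leq n$. A set $A \subseteq E$ \emph{meets} a profile if, for
each of its triples $(u,v,\ell)$, there is a $uv$-walk of length exactly~$\ell$
in $(V,A)$.
\end{definition}

\begin{mdframed}
\textbf{Algorithm.}
\begin{enumerate}
\item Let $\Pool_0$ be the collection of all subsets of~$E$ of size at most~$K$.
\item For $i=1,\dots,n$, build a collection $\Pool_i$ as follows. For each
  profile~$D$, among the unions $A \cup B$ with $A,B \in \Pool_{i-1}$ that
  meet~$D$, put a smallest one in~$\Pool_i$ (if there is any).
\item Return a smallest candidate solution in~$\Pool_n$, or report that there is
  none.
\end{enumerate}
\end{mdframed}

\begin{claim}
\label{clm:time}
The algorithm runs in time $q \cdot n^{O(k)}$.
\end{claim}

\begin{proof}
We compute $k$ by trial division. The number of profiles and the size of each
$\Pool_i$ are at most $N := (n^3+1)^K = n^{O(k)}$. We can test in time
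$n^{O(1)}$ whether an edge set meets a profile, using the first $n$ Boolean
powers of its adjacency matrix. So the first two steps take time
$N^3 \cdot n^{O(1)}$, and the third takes time $O(N q n^2)$.
\end{proof}

The algorithm only ever returns a candidate solution, so it remains to show that
it finds an optimal one.

\begin{claim}
\label{clm:complete}
If $G$ has an $st$-walk of length $r \bmod q$, then $\Pool_n$ contains an
optimal solution.
\end{claim}

\begin{proof}
Let $w$ be such a walk with the fewest distinct edges, and take $H$, $T$, and
$\W$ as in Section~\ref{sec:decomp}. For a set $X$ that is a block or a single
vertex of~$H$, define:
\begin{itemize}
\item $E_X$, the set of edges of~$H$ whose tail is in~$X$;
\item $D_X$, the set of triples $(u,v,\ell)$ such that some member of~$\W$ has a
  piece in~$X$ that goes from $u$ to~$v$ and has length~$\ell$.
\end{itemize}
A thin walk has length at most~$n$ and at most two pieces in~$X$, so $D_X$ is a
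profile. We show the following by induction on $0 \leq i \leq n$:
\begin{quote}
For every such $X$ with $|X| \leq i+1$, some set in $\Pool_i$ of size at most
$|E_X|$ meets~$D_X$.
\end{quote}

For $i=0$, the set $X$ is a single vertex. Each member of~$\W$ has at most one
edge with this tail. These edges form a subset of~$E_X$ that meets~$D_X$ and
belongs to~$\Pool_0$.

For $i \geq 1$, as $D_X$ is a profile, it suffices to find $A,B \in \Pool_{i-1}$
whose union meets $D_X$ and has size at most~$|E_X|$. If $X$ is a single vertex,
take $A=B$ from the induction hypothesis. Otherwise, write $X = Y \uplus Z$ as
in~$(*)$, and let $A$ and $B$ be given by the induction hypothesis for $Y$
and~$Z$. Every piece of a walk in~$X$ is a concatenation of pieces of that walk
in~$Y$ and in~$Z$. Each of these can be replaced by a walk in~$A$ or in~$B$ with
the same endpoints and length. So $A \cup B$ meets~$D_X$, and
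\[
  |A \cup B| \;\leq\; |E_Y|+|E_Z| \;=\; |E_X|.
\]
This completes the induction.

Finally, take $i=n$ and $X=V(H)$. Every nonempty member of~$\W$ is its own only
piece in~$X$. Hence some $A \in \Pool_n$ with $|A| \leq |E(H)|$ contains, for
each member of~$\W$, a walk with the same endpoints and length. Substituting
these walks in the concatenation of Proposition~\ref{prp:decomp} shows that $A$
is a candidate solution. It is optimal because $|E(H)|$ is the optimum.
\end{proof}

Claims~\ref{clm:time} and~\ref{clm:complete} together prove
Theorem~\ref{th:main}.

\section{Extensions}
\label{sec:ext}

\paragraph{Costs on edges.}
Suppose that edges have nonnegative costs and that we minimize the total cost of
the distinct edges used, a variant also treated in~\cite{AGW25}. It suffices to
compare sets by cost in steps 2 and~3 of the algorithm. The induction in
Claim~\ref{clm:complete} goes through with cost in place of size, because cost
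is monotone and is additive on disjoint sets.

\paragraph{Large moduli.}
It is asked in~\cite[Sections 7 and~9]{AGW25} whether \ewm is \NP-hard when $q$
is part of the input. The next result shows that its decision version is not,
unless every problem in \NP can be solved in quasi-polynomial time.

\begin{proposition}
With $q$ and $r$ written in binary, an optimal solution (as a set of edges) can
be computed in time $n^{O(\log n)} \cdot (\log q)^{O(1)}$.
\end{proposition}

\begin{proof}
In Step~1 of the proof of Proposition~\ref{prp:decomp}, choose $F$ greedily
instead: start from $F=\emptyset$, and add any edge $e$ such that $g$ does not
divide~$\delta(e)$, until there is none. The first such edge has
$0<|\delta(e)| \leq n$, so it brings $g$ down to at most~$n$, and each further
edge at least halves~$g$. We may therefore run the algorithm with
$k := 1+\lfloor \log_2 n \rfloor$.

Only step~3 of the algorithm then depends on $q$ and~$r$. An edge set with
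Boolean adjacency matrix~$M$ is a candidate solution if and only if the $(s,t)$
entry of $M^r (I+M^q)^n$ is~$1$, which we test by repeated squaring.
\end{proof}

\paragraph{Connection to \dsn.}
Our argument also reproves the bound $n^{O(h)}$ of~\cite{FR06} for \dsn with $h$
terminal pairs. Take an optimal solution, add a new root with an edge to each of
its vertices, and run a depth-first search from that root. Let $\W$ contain one
thin walk for each pair, given by Lemma~\ref{lem:thin}(b); these walks avoid the
root. The proof of Claim~\ref{clm:complete}, with $K := 2h$ and with the added
edges left out of~$E_X$, shows that $\Pool_n$ contains an optimal solution to
\dsn.

\section{Future Work}

\paragraph{Improving the bounds.}
Can \ewm be solved in time polynomial in $n$ and~$q$? This is unlikely:
\cite[Section~8]{AGW25} reduces Strongly Connected Steiner Subgraph with $h$
terminals, which is $\mathsf{W}[1]$-hard~\cite{GNS11}, to \ewm with $q$ the
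product of the first $h$ primes. It would be interesting to determine how the
best exponent of~$n$ grows with~$\omega(q)$.

\paragraph{Several walks.}
A common generalization of \ewm and \dsn, with one modular constraint for each
of $h$ terminal pairs, is also solved in~\cite{AGW25}. We have not treated it
here. Can thin walks give an exponent of $O(h+\omega(q))$ for this problem,
where $q$ is the least common multiple of the moduli?

\begin{thebibliography}{AGW25}

\bibitem[AGW25]{AGW25}
Antoine Amarilli, Beno\^{\i}t Groz, and Nicole Wein.
\newblock Edge-minimum walk of modular length in polynomial time.
\newblock In {\em ITCS}, 2025.
\newblock Numbering refers to the full version, arXiv:2412.01614.

\bibitem[Ama24]{Ama24}
Antoine Amarilli.
\newblock Survey of results on the {ModPath} and {ModCycle} problems, 2024.
\newblock arXiv:2409.00770.

\bibitem[Den77]{Den77}
Eric~V. Denardo.
\newblock Periods of connected networks and powers of nonnegative matrices.
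\newblock {\em Math. Oper. Res.}, 2(1), 1977.

\bibitem[DW71]{DW71}
Stuart~E. Dreyfus and Robert~A. Wagner.
\newblock The {S}teiner problem in graphs.
\newblock {\em Networks}, 1(3), 1971.

\bibitem[FM23]{FM23}
Andreas~Emil Feldmann and D\'aniel Marx.
\newblock The complexity landscape of fixed-parameter directed {S}teiner network
  problems.
\newblock {\em ACM Trans. Comput. Theory}, 15(3--4), 2023.

\bibitem[FR06]{FR06}
Jon Feldman and Matthias Ruhl.
\newblock The directed {S}teiner network problem is tractable for a constant
  number of terminals.
\newblock {\em SIAM J. Comput.}, 36(2), 2006.

\bibitem[GNS11]{GNS11}
Jiong Guo, Rolf Niedermeier, and Ond\v{r}ej Such\'y.
\newblock Parameterized complexity of arc-weighted directed {S}teiner problems.
\newblock {\em SIAM J. Discrete Math.}, 25(2), 2011.

\bibitem[Kin14]{Kin14}
Shiva Kintali.
\newblock Directed width parameters and circumference of digraphs, 2014.
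\newblock arXiv:1401.2662.

\bibitem[LT79]{LT79}
Thomas Lengauer and Robert~E. Tarjan.
\newblock A fast algorithm for finding dominators in a flowgraph.
\newblock {\em ACM Trans. Program. Lang. Syst.}, 1(1), 1979.

\bibitem[Tar72]{Tar72}
Robert~E. Tarjan.
\newblock Depth-first search and linear graph algorithms.
\newblock {\em SIAM J. Comput.}, 1(2), 1972.

\end{thebibliography}

\end{document}
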